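\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{The exact fill of B-tree leaves under batched random insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a classical result of Yao, uniformly random insertions fill the leaves of a B-tree with large capacity $B$ to a fraction close to $\ln 2$. If keys arrive in batches of $r$ consecutive values, the fill depends on $r$ in an erratic way. Bender et al.\ asked for tight bounds for even splitting in this model, and for an analysis of deferred even splitting at the batch sizes that cannot be reduced to Yao's setting. We solve both problems. For even splitting we give the almost sure limit of the fill exactly, for all $B$ and $r$. For deferred even splitting we give it up to an error $O(1/B)$ and a bounded change of the capacity. As $B\to\infty$, the first rule leads to a function of $r/B$ that jumps at every rational. The second leads to a continuous function governed by a devil's staircase. The proofs use eigenspace projections of the associated urn, an identity between the mean block size and the mean entropy of a split, and a quantile argument that absorbs all rounding effects.
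\end{abstract}

\noindent\textbf{MSC2020:} 68P05, 68W40, 60F15, 60C05, 37E45.

\noindent\textbf{Keywords:} B-tree, fringe analysis, batched insertions, P\'olya urn, martingale, contracted rotation.

\section{Introduction}

Almost all the space used by a B-tree lies in its leaves, so the extent to which they are filled is a basic measure of its efficiency. We study the following model of Bender et al.~\cite{B}. Keys are kept in sorted order in blocks of capacity $B$. In each step, a run of $r$ consecutive keys is inserted at a uniformly random position. Under \emph{even splitting}, the keys of the run are processed one at a time, and a block is halved whenever it reaches size $B+1$. Under \emph{deferred even splitting}, the whole run is added first, and the result is cut into as few blocks as possible, with sizes as equal as possible. The \emph{fill} is the average block size divided by $B$.

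For $r=1$ the two rules agree, and Yao \cite{Y} showed that the limiting fill tends to $\ln2$ as $B\to\infty$. His method developed into fringe analysis \cite{EZ}, whose connection with P\'olya urns is studied in \cite{AFP,CGPT}. For $r>1$, the results of \cite{B} are as follows. For even splitting there are lower bounds in the range $r/B\le 7/18$, namely $\ln2-5r/B$, $2(B+1)/(3B+1+2r)$ and $0.583$ on three successive intervals. For deferred even splitting the fill is $(2ir/B)(H_{2i}-H_i)$ when $2i-1\le B/r<2i$ for an integer $i$, and there is a lower bound for $r>B$. The first two open problems of \cite{B} ask for tight bounds for even splitting, and for the behaviour of deferred even splitting in the gaps $2i\le B/r<2i+1$.

For large capacities, our answer takes the following form. Here $H_y$ is the harmonic number of real order $y$, and $\{y\}$ is the fractional part of $y$.

\begin{thm}\label{intro}
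Under either rule, the fill converges almost surely to a limit $\varphi$. Let $B\to\infty$ and $r/B\to\alpha\in(0,\infty)$.
\begin{enumerate}
\item Under even splitting, if $\alpha$ is irrational, then $\varphi$ tends to
\[
E(\alpha):=\alpha\sum_{j\ge1}\prod_{i=0}^{j-1}\frac{1+\{2i\alpha\}}{1+\{2i\alpha\}+2\alpha}.
\]
The function $E$ is continuous at every irrational and jumps downwards at every rational.
\item Under deferred even splitting, if $\alpha\le1$, then $\varphi$ tends to
\[
F(\alpha):=\alpha\,\frac{\int_0^1\big(H_{\tau(x)}-H_{\tau(x)/2}\big)\,dx}{\int_0^1\tau(x)^{-1}\,dx},
\qquad \tau(x):=\sum_{j\ge1}\frac{\fl{j\rho+x}}{2^j},
\]
where $\rho$ is the unique real number with
\[
\sum_{j\ge1}\frac{\ce{j\rho}-1}{2^j}\le\frac1\alpha\le\sum_{j\ge1}\frac{\fl{j\rho}}{2^j}.
\]
The function $F$ is continuous. It is linear on each of countably many intervals whose union has full measure in $(0,1]$, and $F(\alpha)>1/2$ unless $\alpha=1/2$.
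\end{enumerate}
\end{thm}

Theorems \ref{even} and \ref{def} give the versions for finite $B$ and all $r$. Theorem \ref{bounds} adds simple two-sided bounds. In particular, it replaces $\ln2-5r/B$ by $\ln2-r/(2B)$, where the constant $1/2$ is optimal, and it extends this bound, as a time average, to bounded batch sizes that vary. The other two problems of \cite{B} concern the design of new rules for unknown or unrestricted batch sizes. We do not treat them.

The contrast between the two rules has a simple explanation. What matters is the amount by which a batch overshoots the capacity. Even splitting passes the whole overshoot on to one block, so successive overshoots follow a rotation of the circle. Deferred even splitting shares it between two blocks, so they follow a rotation composed with a contraction. Such maps lock onto a periodic orbit for almost every parameter.

Several of our tools are well known. Projecting an urn onto the eigenspaces of its mean matrix to obtain martingales is standard, see \cite{G,M,P}. We include a short convergence proof because our matrices need be neither irreducible nor diagonalisable. The test function $yH_y$ is familiar from R\'egnier's Quicksort martingale \cite{R}. The series for $\tau$ and $\rho$ are those describing contracted rotations \cite{BC,LN1,LN2,NS}. Block sizes are integers, however, so the urn leads to a randomly perturbed version of a discontinuous map. We control its stationary laws directly, and use no result from these papers.

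Section \ref{main} defines the model, states the results and works out examples. Section \ref{mart} contains the martingale arguments and the entropy identity. The theorems are proved in Section \ref{proofs}.

\medskip
{\bf Notation.} For real $y\ge0$ we put
\[
H_y:=\sum_{j\ge1}\Big(\frac1j-\frac1{j+y}\Big)=\int_0^1\frac{1-z^y}{1-z}\,dz .
\]
The left limit of $f$ at $y$ is written $f(y-)$. The quantile function of a bounded random variable $Y$ is $Q_Y(x):=\inf\{y:\Prob(Y\le y)>x\}$ for $x\in[0,1)$. It is the only nondecreasing right-continuous function that maps Lebesgue measure on $[0,1)$ to the law of $Y$. If $|Y-Z|\le c$ almost surely, then $|Q_Y-Q_Z|\le c$.

\section{Main results}\label{main}

\subsection{Preliminaries}

Fix integers $B\ge2$ and $r\ge1$, and put $d:=\fl{(B+1)/2}$. The process starts from any finite nonempty collection of blocks with sizes in $\{1,\dots,B\}$. After $t$ steps there are $N_t$ blocks holding $n_t$ keys, and the fill is
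\[
\varphi_t:=\frac{n_t}{BN_t}.
\]
In the next step, a given block of size $k$ is hit with probability $k/n_t$. This is the uniform choice of a position when, as in \cite{B}, a dummy key $-\infty$ is stored. If $k+r\le B$, the block grows to size $k+r$. Otherwise it is replaced according to one of the following rules.
\begin{itemize}
\item[(E)] \emph{Even splitting.} Let $q$ be the least integer with $k+r-qd\le B$. The block is replaced by $q$ blocks of size $d$ and one block of size $k+r-qd$.
\item[(D)] \emph{Deferred even splitting.} The block is replaced by $\ce{(k+r)/B}$ blocks whose sizes add up to $k+r$ and differ by at most one.
\end{itemize}
Rule (E) follows the convention of \cite{B} that, after a split, the batch continues in the half of size $\ce{(B+1)/2}$.

\medskip
\emph{The entropy of a split.} For real $k,a,b,y>0$, define
\[
L_r(k):=kH_{k/r},\qquad \eta_r(a,b):=L_r(a+b)-L_r(a)-L_r(b),\qquad \theta(y):=H_y-H_{y/2}.
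\]
When $r$ is small, $\eta_r(a,b)$ is close to $a+b$ times the Shannon entropy of the proportions $a:b$. Note that $\eta_r(k/2,k/2)=k\,\theta(k/r)$.

\begin{lem}\label{calc}
We have $0<L_r''(k)\le2/k$ and
\begin{equation}\label{L}
k\big(L_r(k+r)-L_r(k)\big)=r\big(L_r(k)+k\big).
\end{equation}
The function $\eta_r$ increases in each argument, and $\eta_r(a,b)\le(a+b)\,\theta((a+b)/r)$. The function $\theta$ is strictly increasing and concave, tends to $0$ at $0$, and satisfies
\begin{equation}\label{theta}
\ln2-\frac1{2y+1}\le\theta(y)\le\ln2-\frac1{2y+2}.
\end{equation}
\end{lem}

\begin{proof}
The second derivative of $yH_y$ is $\sum_{j\ge1}2j/(j+y)^3$, which lies in $(0,2/y]$. This gives the bounds on $L_r''$, and the claims on $\eta_r$ follow by convexity. Equation \eqref{L} follows from $H_{y+1}=H_y+1/(y+1)$. Substituting $z^2$ for $z$ in the integral for $H_{y/2}$ gives
\[
\theta(y)=\int_0^1\frac{1-z^y}{1+z}\,dz .
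\]
The claims on $\theta$ follow, with $2\sqrt z\le1+z\le2$ for \eqref{theta}.
\end{proof}

\emph{The staircase.} For $\rho\ge1$ and $x\in[0,1)$, put
\[
\tau_\rho(x):=\sum_{j\ge1}\frac{\fl{j\rho+x}}{2^j},\qquad
\Phi(\rho):=\sum_{j\ge1}\frac{\fl{j\rho}}{2^j},\qquad
G(\rho):=\frac{\int_0^1\theta(\tau_\rho(x))\,dx}{\int_0^1\tau_\rho(x)^{-1}\,dx}.
\]
The series $\Phi$ defines a strictly increasing, right-continuous function on the whole real line. It jumps exactly at the rationals, by $1/(2^q-1)$ at a reduced fraction with denominator $q$. Moreover,
\begin{equation}\label{ends}
\tau_\rho(0)=\Phi(\rho),\qquad \tau_\rho(1-)=\Phi(\rho-)+1 .
\end{equation}
Since $\Phi(1-)=1$, every $\beta\ge1$ determines a unique $\rho(\beta)\ge1$ with $\Phi(\rho(\beta)-)\le\beta\le\Phi(\rho(\beta))$. The function $\beta\mapsto\rho(\beta)$ is continuous and nondecreasing.

Batches larger than a block require analogous functions. For an integer $m\ge2$, put $\gamma:=(m+1)/m$, and for $\rho\le1$ define
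\[
\kappa_\rho(x):=\sum_{j\ge1}\frac{\gamma^{\fl{j\rho+x}}}{(m+1)^j},\qquad
\Phi_m(\rho):=\gamma\,\kappa_\rho(0),\qquad
G_m(\rho):=\frac{\int_0^1(\kappa_\rho(x)+1)^{-1}\,dx}{\int_0^1\kappa_\rho(x)^{-1}(\kappa_\rho(x)+1)^{-1}\,dx}.
\]
The function $\Phi_m$ is strictly increasing and satisfies $\Phi_m(\rho-)=\kappa_\rho(1-)$. In particular, $\Phi_m(0-)=1/m$ and $\Phi_m(1-)=1/(m-1)$.

\subsection{The limiting fill}

We begin with even splitting. Let $s_0:=d$, and for $j\ge1$ let $s_j$ be the element of $\{B-d+1,\dots,B\}$ that is congruent to $jr$ modulo $d$. Put
\[
P_j:=\prod_{i=0}^{j-1}\frac{s_i}{s_i+r},\qquad j\ge0 .
\]

\begin{thm}\label{even}
Under rule (E), for all $B$ and $r$ and every initial configuration, $\varphi_t$ converges almost surely and in mean to
\[
\varphi=\frac rB\sum_{j\ge1}P_j=\frac rB\cdot\frac{P_1+\dots+P_p}{1-P_{p+1}/P_1},
\qquad p:=\frac d{\gcd(d,r)} .
\]
\end{thm}

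For deferred even splitting we do not claim that the limit is deterministic. The next theorem applies to every value that it can take.

\begin{thm}\label{def}
Under rule (D), for all $B$ and $r$ and every initial configuration, $\varphi_t$ converges almost surely and in mean to a limit $\varphi$. Almost surely, the following holds.
\begin{enumerate}
\item If $r\le B$, there is a real number $B'\in[B,B+1]$ such that
\[
\Big|\varphi-\frac rB\,G\big(\rho(B'/r)\big)\Big|\le\frac3B .
\]
\item If $r>B$ and $m:=\ce{r/B}$, there is $\rho\in[0,1]$ with $r\Phi_m(\rho-)\le B+2$ and $r\Phi_m(\rho)\ge B-1$ such that
\[
\varphi=\frac rB\,G_m(\rho)+O(1/B),
\]
with an absolute implied constant.
\end{enumerate}
\end{thm}

These formulas oscillate rapidly in $r$. The last theorem gives their envelope.

\begin{thm}\label{bounds}
Suppose that $r\le d$ under rule (E), or that $r\le B$ under rule (D).
\begin{enumerate}
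\item The limit satisfies
\begin{equation}\label{simple}
\ln2-\frac r{2B}\le\varphi\le\ln2+\Big(\ln2-\frac12\Big)\frac rB+\frac{r^2}{2B^2}.
\end{equation}
Under rule (E), more precisely,
\begin{equation}\label{sharp}
\eta_r(d,B+1-d)\le B\varphi\le\eta_r(d,B+r-d).
\end{equation}
If $r$ divides $d$, the lower bound in \eqref{sharp} is attained for $B=2d-1$ and the upper bound for $B=2d$.
\item Let the size $r_t\in\{1,\dots,r\}$ of the $t$-th batch be chosen arbitrarily, with knowledge of the past, before its position is drawn. Then, almost surely,
\[
\limsup_{t\to\infty}\frac1{\ln n_t}\sum_{i=1}^t\frac{r_i}{n_i}\cdot\frac1{\varphi_{i-1}}
\le\frac B{\eta_r(d,B+1-d)}\le\Big(\ln2-\frac r{2B}\Big)^{-1}.
\]
\end{enumerate}
\end{thm}

The weights $r_i/n_i$ add up to $\ln n_t+O(1)$. Part 2 therefore bounds the harmonic mean of the fill on a logarithmic time scale.

\subsection{Applications}

The first example recovers a known result. The others concern cases left open in \cite{B}.

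\subsubsection{Single insertions}
For $r=1$, the two bounds in \eqref{sharp} coincide. If $B=2d-1$, they give Yao's value $\varphi=(B+1)(H_{2d}-H_d)/B$.

\subsubsection{Resonant batch sizes}
Let $d=ir$ for an integer $i$, and put $\alpha:=1/(2i)$. Under rule (E), Theorem \ref{bounds} gives
\[
\varphi=\Big(1+\frac1B\Big)\theta(1/\alpha)\quad\text{if }B=2d-1,
\qquad
\varphi=(1+\alpha)\,\theta(1/\alpha)\quad\text{if }B=2d .
\]
By \eqref{theta}, $\theta(1/\alpha)=\ln2-\alpha/2+O(\alpha^2)$. Hence both coefficients of $r/B$ in \eqref{simple} are optimal. A single slot can have a large effect: for $r=120$ the fill is $120/239$ when $B=239$, and $3/4$ when $B=240$.

\subsubsection{The gaps for deferred even splitting}
For an integer $\rho=i$, the function $\tau_\rho$ is constant with value $2i$, and $\rho(\beta)=i$ on $[2i-1,2i]$. This gives the formula of \cite{B}. Up to a null set, the gap $(2i,2i+1)$ is a union of intervals, one for each rational $\rho\in(i,i+1)$. If $\rho$ has denominator $q$, then $\tau_\rho$ takes $q$ values with equal weights, so $G(\rho)$ is a ratio of finite sums.

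The longest of these intervals is the middle third of the gap, where $\rho=i+\frac12$. For $i=1$, the values of $\tau_\rho$ are $8/3$ and $10/3$, and
\[
F(\alpha)=\alpha\,\frac{\frac37+\frac38+\frac3{10}}{\frac38+\frac3{10}}=\frac{103}{63}\,\alpha,
\qquad \frac38\le\alpha\le\frac37 .
\]
For $7/18<\alpha\le3/7$, this exceeds the fill $3\alpha/2$ of the uneven rule that is used in this range in \cite{B}.

\subsubsection{Large batches}
Let $B\to\infty$ and $r/B\to\alpha\in(m-1,m)$, where $m\ge2$. As $\Phi_m$ is strictly increasing, the fill under rule (D) tends to $\alpha G_m(\rho)$, where $\rho$ is the unique solution of $\Phi_m(\rho-)\le1/\alpha\le\Phi_m(\rho)$. If $\alpha\ge m^2/(m+1)$, then $\rho=0$ and the limit is $\alpha/m$.

\section{Projections and martingales}\label{mart}

Let $(\mathcal F_t)$ be the filtration of the process, and let $U_t(k)$ be the number of blocks of size $k$ after $t$ steps. Write $c(k,l)$ for the number of blocks of size $l$ that replace a block of size $k$ when it is hit. Thus $\sum_l l\,c(k,l)=k+r$.

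\begin{lem}[Strong law]\label{law}
Almost surely, the limits $u_k:=\lim_tU_t(k)/n_t$ exist. They satisfy $\sum_kku_k=1$ and
\begin{equation}\label{eig}
(l+r)\,u_l=\sum_kku_k\,c(k,l),\qquad 1\le l\le B .
\end{equation}
In particular, $\varphi_t\to\varphi:=1/(B\sum_ku_k)$ almost surely and in mean.
\end{lem}

\begin{proof}
Let $x_t$ be the probability row vector with entries $kU_t(k)/n_t$, and define
\[
\Lambda(k,l):=l\,c(k,l)-(k+r)\mathbf 1_{\{k=l\}} .
\]
This matrix has nonnegative off-diagonal entries and zero row sums. When a block of size $k$ is hit, the vector $n_tx_t$ changes by the $k$-th row of $\Lambda+rI$. Therefore
\[
x_{t+1}=x_t+\frac{x_t\Lambda+\xi_{t+1}}{n_{t+1}},
\]
where $(\xi_t)$ is a bounded sequence of martingale differences.

As $\Lambda$ generates a finite Markov chain, $e^{s\Lambda}$ converges exponentially fast, as $s\to\infty$, to a projection $\Pi$ with $\Pi\Lambda=\Lambda\Pi=0$. Hence $x_t\Pi$ is a bounded martingale, and it converges almost surely.

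It remains to treat $y_t:=x_t(I-\Pi)$. On the subspace $\{y:y\Pi=0\}$, define a Hilbert norm by $\|y\|^2:=\int_0^\infty|ye^{s\Lambda}|^2\,ds$, where $|\cdot|$ is the Euclidean norm. Its inner product satisfies $2\langle y,y\Lambda\rangle=-|y|^2\le-\delta\|y\|^2$ for some $\delta>0$. Thus, for some constant $C$,
\[
\E\big[\|y_{t+1}\|^2\mid\mathcal F_t\big]\le\Big(1-\frac\delta{n_{t+1}}\Big)\|y_t\|^2+\frac C{n_{t+1}^2}.
\]
It follows that
\[
\|y_t\|^2+\sum_{i<t}\frac{\delta\|y_i\|^2}{n_{i+1}}+\sum_{i\ge t}\frac C{n_{i+1}^2}
\]
is a nonnegative supermartingale. So, almost surely, $\sum_i\|y_i\|^2/n_{i+1}$ is finite and $\|y_t\|$ converges. The limit is $0$ because $\sum_i1/n_i=\infty$.

Hence $x_t$ converges to a probability vector $x$ with $x\Lambda=0$. With $u_k=x_k/k$, this equation is \eqref{eig}. Convergence in mean holds since $0\le\varphi_t\le1$.
\end{proof}

For the rest of this section, suppose that $r\le d$ under (E), or that $r\le B$ under (D). Then every split produces exactly two blocks. Their total size $v$ lies in $\{B+1,\dots,B+r\}$, and their sizes are
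\[
(a_v,b_v)=(d,\,v-d)\ \text{ under (E)},\qquad (a_v,b_v)=(\fl{v/2},\,\ce{v/2})\ \text{ under (D)}.
\]
In both cases, Lemma \ref{calc} gives
\begin{equation}\label{min}
\eta_r(a_v,b_v)\ge\eta_*:=\eta_r(d,B+1-d).
\end{equation}
The limiting number of splits with total $v$, per inserted key, is
\[
\nu_v:=\frac{(v-r)\,u_{v-r}}r .
\]

\begin{lem}[Entropy identity]\label{entropy}
The limiting mean block size is the mean entropy of a split:
\[
B\varphi=\frac{\sum_v\nu_v\,\eta_r(a_v,b_v)}{\sum_v\nu_v}.
\]
\end{lem}

\begin{proof}
Multiply \eqref{eig} by $f(l)$ and sum over $l$. For any function $f$, this gives
\[
\sum_ku_k\Big[k\big(f(k+r)-f(k)\big)-rf(k)\Big]=r\sum_v\nu_v\big[f(v)-f(a_v)-f(b_v)\big].
\]
The choice $f=1$ yields $\sum_v\nu_v=\sum_ku_k=1/(B\varphi)$. For $f=L_r$, the left side equals $r\sum_kku_k=r$ by \eqref{L}, so $\sum_v\nu_v\eta_r(a_v,b_v)=1$.
\end{proof}

When the batch sizes vary, there need not be a limit, but the same test function still yields an inequality.

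\begin{lem}[Varying batch sizes]\label{vary}
In the setting of Theorem \ref{bounds}, part 2, put $z_t:=N_t/n_t$. Then, almost surely,
\[
\sup_t\ \sum_{i=1}^t\frac{r_i}{n_i}\,(\eta_*z_{i-1}-1)<\infty .
\]
\end{lem}

\begin{proof}
We include $r_t$ in $\mathcal F_{t-1}$. Put $\psi_t:=n_t^{-1}\sum_kU_t(k)L_r(k)$, and let $K_t$ be the size of the block hit in step $t$. Since $L_r$ is convex and $r_t\le r$, equation \eqref{L} gives $k(L_r(k+r_t)-L_r(k))\le r_t(L_r(k)+k)$. Summing over all blocks,
\[
\E\big[L_r(K_t+r_t)-L_r(K_t)\mid\mathcal F_{t-1}\big]\le r_t(\psi_{t-1}+1).
\]
By \eqref{min}, a split lowers the sum of $L_r$ over all blocks by at least $\eta_*$. Hence, with bounded martingale differences $\zeta_t$,
\begin{align*}
n_t(\psi_t-\psi_{t-1})&\le r_t-\eta_*(N_t-N_{t-1})+\zeta_t,\\
n_t(z_t-z_{t-1})&=N_t-N_{t-1}-r_tz_{t-1}.
\end{align*}
The bounded sequence $W_t:=\psi_t+\eta_*z_t$ therefore satisfies
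\[
\frac{r_t}{n_t}(\eta_*z_{t-1}-1)\le W_{t-1}-W_t+\frac{\zeta_t}{n_t}.
\]
As $n_t\ge t$ is $\mathcal F_{t-1}$-measurable, the partial sums of $\zeta_t/n_t$ form an $L^2$-bounded martingale. Summing over $t$ proves the claim.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

Throughout, we fix a realisation of the limit $(u_k)$ from Lemma \ref{law}.

\begin{proof}[Proof of Theorem \ref{even}]
Let $q(k)\ge0$ be the number of splits caused by a batch that hits a block of size $k$, and put $\sigma(k):=k+r-q(k)d$. Then $s_{j+1}=\sigma(s_j)$ for all $j\ge0$. With $w_k:=(k+r)u_k$ and $\lambda:=\sum_kk\,q(k)u_k$, equation \eqref{eig} becomes
\begin{equation}\label{renew}
w_l=\lambda\mathbf 1_{\{l=d\}}+\sum_{k:\,\sigma(k)=l}\frac k{k+r}\,w_k .
\end{equation}
Summing over $l$ gives $\lambda=r\sum_ku_k$.

The linear map of $w$ on the right of \eqref{renew} has $\ell^1$-norm at most $B/(B+r)<1$. We may therefore iterate the equation, which gives
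\begin{equation}\label{support}
w_l=\lambda\sum_{j\ge0}P_j\mathbf 1_{\{s_j=l\}} .
\end{equation}
It follows that
\[
1=\sum_lw_l\,\frac l{l+r}=\lambda\sum_{j\ge0}P_j\,\frac{s_j}{s_j+r}=\lambda\sum_{j\ge1}P_j .
\]
Hence $B\varphi=r/\lambda=r\sum_{j\ge1}P_j$. For $j\ge1$ we have $s_{j+p}=s_j$, so $P_{j+p}/P_j=P_{p+1}/P_1$. Summing the geometric series gives the second expression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
By Lemma \ref{entropy}, $B\varphi$ is a weighted average of the numbers $\eta_r(a_v,b_v)$ with $B<v\le B+r$. Monotonicity of $\eta_r$ gives \eqref{sharp}.

If $r$ divides $d$, then \eqref{support} shows that $u$ is supported on multiples of $r$. So $\nu$ is concentrated on the only multiple of $r$ in $\{B+1,\dots,B+r\}$. This multiple is $B+1$ for $B=2d-1$, and $B+r$ for $B=2d$.

Under either rule, Lemma \ref{calc} and $2d\ge B$ give
\begin{align*}
B\varphi&\ge\eta_*\ge2d\,\theta(2d/r)\ge B\ln2-\frac r2,\\
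B\varphi&\le(B+r)\,\theta\Big(\frac{B+r}r\Big)\le(B+r)\ln2-\frac r2+\frac{r^2}{2(B+2r)} .
\end{align*}
This proves \eqref{simple}. Part 2 follows from Lemma \ref{vary}, since $z_t=1/(B\varphi_t)$ and $\sum_{i\le t}r_i/n_i=\ln n_t+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{def}]
Convergence was shown in Lemma \ref{law}. Assume first that $r\le B$.

\medskip
\emph{A fixed point equation in law.} Let
\[
e_k:=\sum_v\nu_v\big(\mathbf 1_{\{a_v=k\}}+\mathbf 1_{\{b_v=k\}}\big),
\]
and put $u_k:=0$ for $k\le0$. Equation \eqref{eig} reads $(k+r)u_k=(k-r)u_{k-r}+re_k$. After multiplication by $k$,
\[
k(k+r)u_k-(k-r)k\,u_{k-r}=r\,ke_k,\qquad 1\le k\le B .
\]
For $v\in\{B+1,\dots,B+r\}$, the sum of these equations over $k\equiv v \pmod r$ telescopes to
\begin{equation}\label{flow}
v\,\nu_v=\sum_{k\equiv v\ (\mathrm{mod}\ r)}ke_k .
\end{equation}

Let $T$ be an auxiliary random variable with $\Prob(T=v)$ proportional to $v\nu_v$. Given $T$, choose one of the two halves with probability proportional to its size, and let $A$ be that size. Then $|A-T/2|\le1/2$, and $\Prob(A=k)$ is proportional to $ke_k$. Let $J(k):=\fl{(B-k)/r}+1$ be the number of batches that a block of size $k$ needs to overflow. Equation \eqref{flow} says that
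\begin{equation}\label{fix}
A+rJ(A)\ \text{ has the same law as }T .
\end{equation}

\emph{The quantile function of $T$.} Put $\rho:=\E[J(A)]\ge1$. The values of $A$ lie in $[B/2,(B+r+1)/2]$, an interval of length at most $r$. On this interval, $J$ is nonincreasing and takes at most two consecutive values. Therefore
\[
J(Q_A(y))=\begin{cases}\fl\rho+1,&0\le y<\{\rho\},\\ \fl\rho,&\{\rho\}\le y<1.\end{cases}
\]
Equivalently, $J(Q_A(\{x+\rho\}))=\fl{x+\rho}$ for $x\in[0,1)$. By \eqref{fix}, the function
\[
x\mapsto Q_A(\{x+\rho\})+r\fl{x+\rho}
\]
maps Lebesgue measure on $[0,1)$ to the law of $T$. It is right-continuous. It is also nondecreasing: where $x+\rho$ passes an integer, the first term falls by at most $r$ and the second rises by $r$. Hence it equals $Q_T$. Since $|Q_A-Q_T/2|\le1/2$, we obtain
\[
\Big|Q_T(x)-\tfrac12Q_T(\{x+\rho\})-r\fl{x+\rho}\Big|\le\tfrac12 .
\]
The definition of $\tau_\rho$ gives $\tau_\rho(x)=\frac12\tau_\rho(\{x+\rho\})+\fl{x+\rho}$. So $\Delta:=\sup_x|Q_T(x)-r\tau_\rho(x)|$ satisfies $\Delta\le\Delta/2+1/2$, that is,
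\begin{equation}\label{close}
|Q_T(x)-r\tau_\rho(x)|\le1,\qquad x\in[0,1).
\end{equation}

\emph{The value of $\rho$.} We have $B+1\le Q_T\le B+r$. Applying \eqref{close} at $x=0$ and as $x\uparrow1$, and using \eqref{ends}, we find
\[
r\Phi(\rho)\ge B,\qquad r\Phi(\rho-)\le B+1 .
\]
Thus the intervals $[r\Phi(\rho-),r\Phi(\rho)]$ and $[B,B+1]$ have a common point $B'$, and $\rho=\rho(B'/r)$.

\medskip
\emph{The fill.} For even $v$ we have $\eta_r(a_v,b_v)=v\,\theta(v/r)$. For odd $v$, the difference $v\,\theta(v/r)-\eta_r(a_v,b_v)$ is a second difference of $L_r$ with step $1/2$, at points of size at least $B/2$. By Lemma \ref{calc}, it lies in $[0,1/B]$. Lemma \ref{entropy} now gives
\[
0\le\mu-B\varphi\le\frac1B,\qquad\text{where}\quad \mu:=\frac{\E[\theta(T/r)]}{\E[1/T]} .
\]
Replacing $Q_T$ by $r\tau_\rho$ in the two expectations turns $\mu$ into $rG(\rho)$. By \eqref{close}, the ratio $r\tau_\rho/Q_T$ lies in $[1-\varepsilon,1+\varepsilon]$, where $\varepsilon:=1/(B+1)$. The same holds for $\theta(\tau_\rho)/\theta(Q_T/r)$, because $\theta$ is increasing, concave and vanishes at $0$. Hence
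\[
(1-\varepsilon)^2\mu\le rG(\rho)\le(1+\varepsilon)^2\mu .
\]
As $\mu\le B+1$, we conclude that $|B\varphi-rG(\rho)|\le2+\varepsilon+1/B\le3$. This proves part 1.

\medskip
\emph{Large batches.} Now let $r>B$. A block of size $k$ is cut into $M(k)$ pieces, where $M(k)=m$ if $k+r\le mB$ and $M(k)=m+1$ otherwise. Put $f(k):=(k+r)/M(k)$, and note that $f(k)>B/2$.

Let $K$ have law proportional to $k(k+r)u_k$. Then
\begin{equation}\label{large}
B\varphi=\frac{\E[(K+r)^{-1}]}{\E[K^{-1}(K+r)^{-1}]} .
\end{equation}
By \eqref{eig}, the law of $K$ is stationary for the transition matrix $l\,c(k,l)/(k+r)$. So there is a variable $K'$ with the law of $K$ and $|K'-f(K)|<1$. In particular, $K\ge\fl{B/2}\ge B/3$.

Put $\rho:=\Prob(M(K)=m)$. Since $M$ is nondecreasing, $M(Q_K(\{x+\rho\}))=m+1-\fl{x+\rho}$. For $k,k'$ in the support of $K$, we have $(m+1)k+r>mB\ge mk'$, and hence
\[
\frac{k+r}m>\frac{k'+r}{m+1} .
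\]
Thus $x\mapsto f(Q_K(\{x+\rho\}))$ is nondecreasing. Being right-continuous, it is the quantile function of $f(K)$. Consequently,
\[
\Big|Q_K(x)-\frac{Q_K(\{x+\rho\})+r}{m+1-\fl{x+\rho}}\Big|\le1,
\qquad\text{while}\qquad
\kappa_\rho(x)=\frac{\kappa_\rho(\{x+\rho\})+1}{m+1-\fl{x+\rho}}
\]
by the definition of $\kappa_\rho$. The denominators are at least $2$, so $|Q_K-r\kappa_\rho|\le2$.

Letting $x\uparrow1$ gives $r\Phi_m(\rho-)\le B+2$. If $\rho<1$, then $Q_K(\rho)+r>mB$, and therefore
\[
r\Phi_m(\rho)=\frac{r\kappa_\rho(\rho)+r}m\ge B-\frac2m\ge B-1 .
\]
If $\rho=1$, then $r\Phi_m(\rho)=\gamma r/(m-1)>B$.

Finally, $Q_K\ge B/3$ and $r\kappa_\rho\ge r/m\ge B/2$. Replacing $Q_K$ by $r\kappa_\rho$ in \eqref{large} therefore changes the right side by a factor $1+O(1/B)$, and turns it into $rG_m(\rho)$. This proves part 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
\emph{Even splitting.} If $\alpha$ is irrational, then $s_i/B\to(1+\{2i\alpha\})/2$ for each $i\ge0$. Since $P_j\le(B/(B+r))^j$, Theorem \ref{even} and dominated convergence give $\varphi\to E(\alpha)$.

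The series for $E$ converges locally uniformly. So $E$ is right-continuous, and it is continuous at the irrationals. At a rational $\alpha$, its left limit is obtained by replacing $\{2i\alpha\}$ by $1$ whenever $2i\alpha$ is a positive integer. This strictly increases the corresponding factors, so $E(\alpha-)>E(\alpha)$.

\medskip
\emph{Deferred even splitting.} If $\rho'\to\rho$, then $\tau_{\rho'}(x)\to\tau_\rho(x)$ for all but countably many $x$, and all these functions are at least $2$. By dominated convergence, $G$ is continuous. Hence $F(\alpha)=\alpha G(\rho(1/\alpha))$ is continuous, and Theorem \ref{def} gives $\varphi\to F(\alpha)$.

For each rational $\rho\ge1$, the function $F$ is linear on $\{\alpha:\Phi(\rho-)\le1/\alpha\le\Phi(\rho)\}$. With $\phi$ denoting Euler's function, the jumps of $\Phi$ in $(i,i+1]$ add up to
\[
\sum_{q\ge1}\frac{\phi(q)}{2^q-1}=\sum_{j\ge1}\frac j{2^j}=2=\Phi(i+1)-\Phi(i).
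\]
So the intervals of linearity have full measure.

For $\alpha\in[1/2,1]$ we have $\rho=1$ and $F(\alpha)=\alpha$. In general, $G(\rho)$ is a weighted average of the values $\tau_\rho\,\theta(\tau_\rho)$, and $\tau_\rho\ge\Phi(\rho)\ge1/\alpha$. For $\alpha<1/2$, this gives $F(\alpha)\ge\theta(1/\alpha)>\theta(2)=1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} D.~Aldous, B.~Flannery and J.~L.~Palacios. Two applications of urn processes: the fringe analysis of search trees and the simulation of quasi-stationary distributions of Markov chains. \emph{Probab. Engrg. Inform. Sci.} 2 (1988), 293--307.

\bibitem{B} M.~A.~Bender, A.~Bernstein, N.~Cao, A.~Conway, M.~Farach-Colton, H.~Koml\'os, Y.~Shechter and N.~Wein. Bounding the fragmentation of B-trees subject to batched insertions. arXiv:2603.12211, 2026.

\bibitem{BC} Y.~Bugeaud and J.-P.~Conze. Calcul de la dynamique de transformations lin\'eaires contractantes mod 1 et arbre de Farey. \emph{Acta Arith.} 88 (1999), 201--218.

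\bibitem{CGPT} B.~Chauvin, D.~Gardy, N.~Pouyanne and D.-H.~Ton-That. B-urns. arXiv:1408.2069, 2014.

\bibitem{EZ} B.~Eisenbarth, N.~Ziviani, G.~H.~Gonnet, K.~Mehlhorn and D.~Wood. The theory of fringe analysis and its application to 2--3 trees and B-trees. \emph{Inform. and Control} 55 (1982), 125--174.

\bibitem{G} R.~Gouet. Strong convergence of proportions in a multicolor P\'olya urn. \emph{J. Appl. Probab.} 34 (1997), 426--435.

\bibitem{LN1} M.~Laurent and A.~Nogueira. Rotation number of contracted rotations. \emph{J. Mod. Dyn.} 12 (2018), 175--191.

\bibitem{LN2} M.~Laurent and A.~Nogueira. Dynamics of 2-interval piecewise affine maps and Hecke--Mahler series. \emph{J. Mod. Dyn.} 17 (2021), 33--63.

\bibitem{M} N.~M\"uller. Central limit theorem analogues for multicolour urn models. arXiv preprint, 2016.

\bibitem{NS} J.~Nagumo and S.~Sato. On a response characteristic of a mathematical neuron model. \emph{Kybernetik} 10 (1972), 155--164.

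\bibitem{P} N.~Pouyanne. An algebraic approach to P\'olya processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008), 293--323.

\bibitem{R} M.~R\'egnier. A limiting distribution for quicksort. \emph{RAIRO Inform. Th\'eor. Appl.} 23 (1989), 335--343.

\bibitem{Y} A.~C.-C.~Yao. On random 2--3 trees. \emph{Acta Inform.} 9 (1978), 159--170.

\end{thebibliography}

\end{document}
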